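\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Zeros and log-concavity in positive genus]{Zeros and log-concavity of the Betti polynomials of $\overline{\mathcal M}_{g,n}$ in positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Poincar\'e polynomial of $\overline{\mathcal M}_{0,n}$ has only real zeros, as conjectured by Aluffi, Chen and Marcolli, and its coefficients are therefore ultra-log-concave. We decide both properties for the even Betti polynomial of $\overline{\mathcal M}_{g,n}$, for each fixed genus $g\ge1$ and all sufficiently large $n$. Real-rootedness fails in every positive genus. There are non-real zeros of size $\sqrt{(\log n)/n}$, which we locate by means of an explicit polynomial of degree $g$ counting graphs with univalent and trivalent vertices. Ultra-log-concavity nevertheless holds in every degree. We also obtain asymptotic formulas with small relative error for the even Betti numbers far from the middle degree. They exhibit a transition, near half-degree $2n/\log n$, from strata of compact type to maximally degenerate strata. The proofs combine the Poincar\'e dual of a sum over stable graphs with saddle point estimates that remain uniform as the degree variable tends to zero.
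\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Poincar\'e duality and the hard Lefschetz theorem make the even Betti numbers of the moduli space $\Mbar_{g,n}$ of stable pointed curves a symmetric and unimodal sequence. In genus zero much more is true. Aluffi, Chen and Marcolli proved ultra-log-concavity in each fixed degree for large $n$, and conjectured that the Poincar\'e polynomial of $\Mbar_{0,n}$ has only real zeros \cite{ACM}. B\'erczi and Kiem proved this conjecture \cite{BK}. By Newton's inequalities, it implies ultra-log-concavity in all degrees.

Less is known in positive genus. The first polynomials in genus one \cite{Getzler}, such as $1+12t+23t^2+12t^3+t^4$ for $\Mbar_{1,4}$, are again real-rooted. Tosteson studied the growth in $n$ of the homology in a fixed degree \cite{Tosteson}, and Cotti that of the Euler characteristic \cite{Cotti}. The closest results are due to Choi and Kiem \cite{CK}. For fixed $g$ and large $n$, they proved a Gaussian local limit theorem, and ultra-log-concavity in a window of width $O(\sqrt{n\log n})$ around the middle degree. That window contains a vanishing proportion of the degrees. To our knowledge, the following questions have not been answered in any positive genus:
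\begin{enumerate}
\item whether the even Betti polynomial has only real zeros;
\item whether the even Betti numbers are log-concave in all degrees;
\item how large they are outside the Gaussian window.
\end{enumerate}
We answer them when $n$ is large in terms of $g$.

We fix $g\ge1$, use rational cohomology, and allow all constants to depend on $g$. We write
\[
 d_n=n+3g-3,\qquad b_{2k}=b_{2k}(\Mbar_{g,n}),\qquad
 H_{g,n}(t)=\sum_{k=0}^{d_n}b_{2k}t^k.
\]
We do not compute how large $n$ must be, and we make no claim for smaller $n$.

\subsection{Non-real zeros}
For $g\ge2$ and $0\le h\le g$, let $c_{g,h}$ be the sum of $1/|\Aut\Gamma|$ over the connected graphs $\Gamma$ of first Betti number $h$ having $g-h$ univalent vertices, all other vertices being trivalent. Loops and multiple edges are allowed, and automorphisms act on half-edges. Put $a_h=(2g-3+h)c_{g,h}$. For $g=1$, put $a_0=1$ and $a_1=1/2$. Define
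\begin{equation}\label{eq:Q}
 Q_g(x)=\sum_{h=0}^ga_hI_{2g-2+h}\,x^h,\qquad
 I_j=\frac{2^{-(j+1)/2}}{\Gamma\bigl(\frac{j+1}2\bigr)}.
\end{equation}
All coefficients of $Q_g$ are positive, as one sees by attaching loops to $h$ leaves of a trivalent tree with $g$ leaves. Hence $Q_g$ has no zeros in $[0,\infty)$.

\begin{maintheorem}[Failure of real-rootedness]\label{main:zeros}
Fix $g\ge1$. For all sufficiently large $n$, the polynomial $H_{g,n}$ has at least $2g$ non-real zeros, counted with multiplicity. More precisely, let $x_0=|x_0|e^{i\theta_0}$, with $0<\theta_0\le\pi$, be a zero of $Q_g$ of multiplicity $m$. Then $H_{g,n}$ has $m$ zeros $t$ satisfying
\[
 |t|\sim|x_0|\sqrt{\frac{\log n}{2n}},\qquad
 \arg t=\theta_0\left(1-\frac{1+o(1)}{\log n}\right).
\]
\end{maintheorem}

Thus the real-rootedness theorem extends to no positive genus. Even a negative real zero of $Q_g$ produces non-real zeros of $H_{g,n}$, because of the correction to the argument. This is what happens in genus one, where the zeros given by the theorem make an angle of only about $\pi/\log n$ with the negative axis.

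\subsection{Ultra-log-concavity in all degrees}
Theorem~\ref{main:zeros} rules out a proof of log-concavity through real-rootedness. Newton's inequalities themselves survive.

\begin{maintheorem}[Ultra-log-concavity]\label{main:ulc}
Fix $g\ge1$. For all sufficiently large $n$ and every $k$ with $0<k<d_n$,
\[
 b_{2k}^2>\Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{d_n-k}\Bigr)b_{2k-2}\,b_{2k+2}.
\]
In particular, the whole even Betti sequence of $\Mbar_{g,n}$ is strictly log-concave.
\end{maintheorem}

Inside the central window, Choi and Kiem proved stronger inequalities, with a sharp exponent on the binomial factor \cite[Theorem~5.6]{CK}. The content of Theorem~\ref{main:ulc} is that a single bound on $n$ works for all $k$.

\subsection{Betti numbers far from the middle degree}
For $t=e^s$, let
\begin{equation}\label{eq:rho}
 \tau(s)=\frac{s}{t-1},\qquad \rho(s)=e^{\tau(s)}-1-\frac1t,\qquad
 \lambda(s)=-\log\rho(s).
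\end{equation}
The derivative $\lambda'$ is an increasing bijection from $\mathbb R$ to $(0,1)$ by Lemma~\ref{lem:lambda}. We attach to $n$ and $s$ the two scales
\begin{equation}\label{eq:scales}
 N=\sqrt{ne^{t\tau}/\rho},\qquad \sigma=\sqrt{n\lambda''(s)}.
\end{equation}

\begin{maintheorem}[Uniform asymptotics]\label{main:betti}
Fix $g\ge1$, and determine $s\in\mathbb R$ by $n\lambda'(s)=k+1$. As $n\to\infty$, uniformly for $n^{1/4}\le k\le d_n/2$,
\begin{equation}\label{eq:betti}
 b_{2k}\sim\frac{(n-1)!\,N^{2g-3}}{\sqrt{2\pi}\,\sigma\,\rho^n\,t^{k+1}}\;
 e^{-(2g-2)t\tau}\,Q_g(tN)
\end{equation}
and
\begin{equation}\label{eq:ratio}
 1-\frac{b_{2k-2}\,b_{2k+2}}{b_{2k}^2}\sim1-e^{-1/\sigma^2}.
\end{equation}
\end{maintheorem}

When $k=o(n)$, we have $tN\sim\sqrt k\,e^{-1-n/(k+1)}$. For $k\le(2-\varepsilon)n/\log n$, the constant term of $Q_g$ therefore dominates. It comes from trees, that is, from strata of compact type. For $k\ge(2+\varepsilon)n/\log n$, the leading term dominates. It comes from the trivalent graphs that also govern the central window. All terms compete near $k=2n/\log n$, and their cancellation for complex $t$ produces the zeros in Theorem~\ref{main:zeros}.

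\subsection{Method}
We use two exact formulas. The substitution of Kannan,\allowbreak{} Serpente and Yun \cite{KSY} expresses $H_{g,n}$ through Hassett spaces with light markings. The formula of Choi and Kiem \cite{CK} expresses the generating series of those spaces as a finite sum over stable graphs. The asymptotic expansions in \cite{CK} are taken near $t=1$, where the pole of highest order dominates. Our questions require $t$ to tend to zero with $n$, and then poles of lower order can be larger.

As it stands, the graph sum is unsuitable for this limit, since its terms involve the lowest weight compactly supported cohomology of open moduli spaces and have large cancellations. We apply Poincar\'e duality to each term. The leading contribution of a stratum then comes from its $H^0$, and the dominant terms form a homogeneous polynomial with positive coefficients in $t$ and the distance to the pole. Lagrange inversion and the saddle point method \cite{FS} turn this polynomial into $Q_g$.

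Two general principles are classical. Zeros of a polynomial sequence are attracted to zeros of its dominant amplitude, as in the theorem of Beraha, Kahane and Weiss \cite{BKW}. Log-concavity can be extracted from exponentially tilted Fourier integrals, as in the work of Odlyzko and Richmond \cite{OR}. We prove the estimates we need directly.

\subsection{Layout}
Section~\ref{sec:prelim} sets up the coefficient formula and studies the functions in \eqref{eq:rho}. Section~\ref{sec:small-t} describes the generating series near $t=0$. Section~\ref{sec:zeros} proves Theorem~\ref{main:zeros}. Section~\ref{sec:ulc} proves Theorem~\ref{main:betti} and then Theorem~\ref{main:ulc}.

\section{Preliminaries}\label{sec:prelim}
We fix notation for weights, write $H_{g,n}$ as a contour integral, and examine the critical point of that integral. The letters $c$ and $C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$.

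\subsection{Weight polynomials}
Let $Y$ be a smooth complex Deligne--Mumford stack of pure dimension $d$, with an automorphism $\gamma$ of finite order. Put
\[
 P_\gamma(Y;\epsilon)=\sum_{i,j}(-1)^i
 \Tr\bigl(\gamma\mid\operatorname{Gr}^W_jH^i(Y)\bigr)\epsilon^j,
\]
and define $P^c_\gamma$ in the same way with compact supports. We omit $\gamma$ when it is the identity. Since $\gamma$ and $\gamma^{-1}$ have equal traces on a rational representation, Poincar\'e duality reads
\begin{equation}\label{eq:duality}
 P_\gamma(Y;\epsilon)=\epsilon^{2d}P^c_\gamma(Y;\epsilon^{-1}).
\end{equation}
We always put $t=\epsilon^2$. For proper $Y$, the even part of $P(Y;\epsilon)$ is $\sum_kb_{2k}(Y)t^k$.

\subsection{The coefficient formula}
Let $\Mbar_{g,0|n}$ be the Hassett space with $n$ markings of weight $1/n$ \cite{Hassett}. It is smooth and proper of dimension $d_n$. Put
\[
 \mathcal L(w,t)=\sum_{n,k}b_{2k}(\Mbar_{g,0|n})\,t^k\frac{w^n}{n!},
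\]
where the term $n=0$ refers to $\Mbar_g$ and is omitted for $g=1$. By \cite[Corollary~B]{KSY}, in the form recorded in \cite[Section~3.2]{CK}, there is an identity of formal series $\mathcal L(w,t)=\sum_nH_{g,n}(t)R(w,t)^n/n!$, where
\begin{equation}\label{eq:R}
 \begin{gathered}
 R(w,t)=\frac{e^{tw}-1-t^2(e^w-1)}{t(1-t)}=w\bigl(1-J(w,t)\bigr),\\
 J(w,t)=\sum_{m\ge3}(t+\dots+t^{m-2})\frac{w^{m-1}}{m!}.
 \end{gathered}
\end{equation}
Lagrange inversion gives, for $n\ge1$ and a small circle around $w=0$,
\begin{equation}\label{eq:lagrange}
 H_{g,n}(t)=\frac{(n-1)!}{2\pi i}\oint
 \frac{\partial_w\mathcal L(w,t)}{R(w,t)^n}\,dw.
\end{equation}

The entire function
\[
 \xi(w,t)=\frac{1-te^{(1-t)w}}{1-t}
\]
satisfies $\partial_wR=e^{tw}\xi$ and $\partial_w\xi=-1+(1-t)\xi$. For $t=e^s$, we have $te^\tau=e^{t\tau}$, so $\xi(\tau,t)=0$ and $R(\tau,t)=\rho$. Uniformly for bounded complex $t$ and $|u|\le1$,
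\begin{equation}\label{eq:local}
 \xi(\tau+u,t)=-u+O(u^2),\qquad
 R(\tau+u,t)=\rho-e^{t\tau}\Bigl(\frac{u^2}2+O(u^3)\Bigr).
\end{equation}

For $t>0$, the function $\xi(\,\cdot\,,t)$ is positive on $[0,\tau)$. Hence $R>0$ and $J<1$ on $(0,\tau]$. Both $J$ and $1/\xi$ have nonnegative Taylor coefficients, the latter being the generating series of the Eulerian numbers. By Pringsheim's theorem, for $0<r<\tau$ we obtain
\begin{equation}\label{eq:majorant}
 |\xi(w,\tilde t)|\ge\xi(r,t)>0,\qquad |J(w,\tilde t)|\le J(r,t)<1
 \qquad(|w|\le r,\ |\tilde t|\le t).
\end{equation}

\subsection{The exponential rate}
The functions $\tau$ and $\rho$ are holomorphic in $s$ away from the nonzero multiples of $2\pi i$. As $\re s\to-\infty$ with $|\im s|\le|\re s|$, the identity $\rho=(e^{t\tau}-1)/t-1$ gives
\begin{equation}\label{eq:far}
 \tau(s)=-s+O(|se^s|),\qquad \rho(s)=-s-1+O(|s^2e^s|).
\end{equation}

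\begin{lemma}\label{lem:lambda}
The following statements hold.
\begin{enumerate}
\item For real $s\le1$, we have $\rho\asymp\tau$, $e^{t\tau}\asymp1$, $\lambda'\asymp\tau^{-1}$, $\lambda''\asymp\tau^{-2}$ and $1+\tau'=O(\tau^{-1})$. On the complex disc of radius $c\tau(s)$ about $s$, we have $\tau''=O(\tau(s)^{-2})$ and $\lambda'''=O(\tau(s)^{-3})$.
\item On $\mathbb R$ we have $0<\lambda''<\lambda'(1-\lambda')$. The function $\lambda'$ maps $\mathbb R$ onto $(0,1)$, and $\lambda'(0)=1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (2). The series $w/R=(1-J)^{-1}$ has nonnegative coefficients and contains the monomials $1$, $w^2t$ and $w^3t$. The Hessian of $-\log R(e^x,e^s)$ is therefore the covariance matrix of a distribution not supported on a line, and is positive definite. The $x$-derivative vanishes along $x=\log\tau(s)$. Thus $\lambda''$ is the value of this Hessian on a tangent vector to that curve, and $\lambda''>0$. The symmetry $\rho(-s)=e^s\rho(s)$ gives $\lambda'(s)+\lambda'(-s)=1$, and \eqref{eq:far} gives $\lambda'(-\infty)=0$.

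Now put $f(t)=\rho(\log t)$ on $\mathbb C\setminus(-\infty,0]$. This function tends to zero at infinity and is $O(|\log t|)$ at zero. Cauchy's formula on a keyhole contour yields
\[
 f(t)=\frac1\pi\int_0^\infty a^{-1/(1+a)}\sin\Bigl(\frac{\pi}{1+a}\Bigr)\frac{da}{t+a}.
\]
The density is positive, so the Cauchy--Schwarz inequality gives $ff''>2f'^2$ for $t>0$. Equivalently,
\[
 \lambda''+\lambda'^2-\lambda'=t^2f\cdot(1/f)''<0.
\]
This proves (2). Statement (1) follows from (2) on compact intervals. As $s\to-\infty$, it follows from \eqref{eq:far} and Cauchy's estimates.
\end{proof}

\section{The light series near \texorpdfstring{$t=0$}{t=0}}\label{sec:small-t}
In this section we dualize the graph sum and identify its dominant terms. The outcome, Proposition~\ref{prop:F}, contains all the information about $\mathcal L$ used later.

\subsection{The graph sum and its dual}
Let $\Gamma$ be a stable graph of genus $g\ge2$ without legs. Write $V$ and $E$ for its sets of vertices and edges, and $g_v$ and $d_v$ for the genus and valency of a vertex. Over $S_\Gamma=\prod_v\mathcal M_{g_v,d_v}$ there is a family of stable curves with dual graph $\Gamma$. Let $X_{\Gamma,r}$ be the $r$th fiber power of its smooth locus. This stack is smooth of dimension $3g-3-|E|+r$.

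For $\gamma\in\Aut\Gamma$, let $v(\gamma)$ be the number of fixed vertices. Among the fixed edges, let $p(\gamma)$ count those whose orientation is preserved and $q(\gamma)$ those whose orientation is reversed. Put
\[
 \mathcal C=\frac{t-1}{t-e^{(t-1)w}},\qquad
 \mathcal D=\frac{t+e^{(t+1)w}}{t+1},\qquad
 \mathcal P=\sum_nP(\Mbar_{g,0|n};\epsilon)\frac{w^n}{n!}.
\]
Choi and Kiem proved \cite[Proposition~3.4 and Lemma~3.6]{CK} that
\[
 \mathcal P=\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_{\gamma\in\Aut\Gamma}
 \mathcal C^{p(\gamma)}\mathcal D^{q(\gamma)}
 \sum_{r\ge0}P^c_\gamma(X_{\Gamma,r};\epsilon)\frac{w^r}{r!}.
\]
For $g=1$, let $\mathcal E^r$ be the $r$th fiber power of the universal elliptic curve over $\mathcal M_{1,1}$. The corresponding formula \cite[Section~3.3]{CK} is
\[
 \mathcal P=\frac12\log\mathcal C+\frac{\mathcal D^2-1}4
 +\sum_{n\ge1}P^c(\mathcal E^{n-1};\epsilon)\frac{w^n}{n!}.
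\]

By \eqref{eq:duality}, we have $\mathcal P(w;\epsilon)=t^{3g-3}\mathcal P(tw;\epsilon^{-1})$. This substitution sends $\mathcal C$ to $1/\xi$, and $\mathcal D$ to
\[
 \mathcal D_*=\frac{1+te^{(1+t)w}}{1+t}.
\]
Applying \eqref{eq:duality} also to each $X_{\Gamma,r}$, we obtain, for $g\ge2$,
\begin{equation}\label{eq:dual-sum}
 \mathcal P=\sum_\Gamma\frac{t^{|E|}}{|\Aut\Gamma|}\sum_\gamma
 \frac{B_{\Gamma,\gamma}\,\mathcal D_*^{q(\gamma)}}{\xi^{p(\gamma)}},\qquad
 B_{\Gamma,\gamma}=\sum_{r\ge0}P_\gamma(X_{\Gamma,r};\epsilon)\frac{w^r}{r!}.
\end{equation}
For $g=1$, the same substitution followed by differentiation gives
\begin{equation}\label{eq:dual-one}
 \partial_w\mathcal P=-\frac{\partial_w\xi}{2\xi}
 +\frac12\mathcal D_*\partial_w\mathcal D_*+B,\qquad
 B=\sum_{r\ge0}P(\mathcal E^r;\epsilon)\frac{w^r}{r!}.
\end{equation}

\begin{lemma}\label{lem:vertex}
The series $B_{\Gamma,\gamma}$ is entire in $(w,\epsilon)$. For $|\epsilon|\le1$ and $|\epsilon w|\le1$,
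\[
 B_{\Gamma,\gamma}=e^{v(\gamma)w}\Bigl(1+O\bigl(|\epsilon|(1+|w|)\bigr)\Bigr).
\]
The same holds for $B$, with $v(\gamma)$ replaced by $1$.
\end{lemma}

\begin{proof}
The map $f:X_{\Gamma,1}\to S_\Gamma$ is topologically locally trivial. The local system $R^0f_*\mathbb Q$ is the constant permutation module $\mathbb Q^V$, on which $\gamma$ has trace $v(\gamma)$. The graded local system $\mathbb U=R^1f_*\mathbb Q\oplus R^2f_*\mathbb Q$ has weights at least one. Let $U_j(\epsilon)$ be the weight polynomial of $\gamma$ on $H^*(S_\Gamma,\mathbb U^{\otimes j})$, with signs given by the total degree. The Leray spectral sequence respects mixed Hodge structures \cite{Saito}, and $\gamma$ acts diagonally on the fiber power. The K\"unneth formula therefore gives
\begin{equation}\label{eq:binomial}
 P_\gamma(X_{\Gamma,r};\epsilon)=\sum_j\binom rj v(\gamma)^{r-j}U_j(\epsilon),
 \qquad B_{\Gamma,\gamma}=e^{v(\gamma)w}\sum_{j\ge0}U_j(\epsilon)\frac{w^j}{j!}.
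\end{equation}

Since $S_\Gamma$ is smooth, $H^*(S_\Gamma,\mathbb U^{\otimes j})$ has weights at least $j$, so $\epsilon^j$ divides $U_j$. Since it is also connected, $U_0(0)=1$. Inverting the first formula in \eqref{eq:binomial} shows that $\deg U_j\le2j+2\dim S_\Gamma$.

To bound the coefficients, we argue as in \cite[Lemma~3.8]{CK}. A finite level cover of $S_\Gamma$ has the homotopy type of a finite complex. Hence the total cohomology of any local system on $S_\Gamma$ has dimension at most a fixed multiple of its rank. The absolute values of the coefficients of $U_j$ thus sum to at most $C^{j+1}$. Both assertions now follow from \eqref{eq:binomial}. The proof for $\mathcal E\to\mathcal M_{1,1}$ is identical.
\end{proof}

\subsection{The dominant terms}
Recall that $\mathcal L$ is the even part of $\mathcal P$ in $\epsilon$. We clear the pole of its derivative by setting
\begin{equation}\label{eq:F}
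 F(w,t)=t\,\xi^{3g-2}\,\partial_w\mathcal L(w,t).
\end{equation}

\begin{proposition}\label{prop:F}
The function $F$ is entire and has the following properties.
\begin{enumerate}
\item For $t>0$, we have $F(\tau,t)=a_gt^ge^{-(2g-2)t\tau}$.
\item For small complex $t\ne0$, uniformly on $|w|\le2\log(1/|t|)$ and $|te^w|\le2$,
\[
 F=\sum_{h=0}^ga_ht^h\xi^{g-h}
 +O\Bigl(\bigl(|\xi|+|t|^{1/3}\bigr)\bigl(|\xi|+|t|\bigr)^g\Bigr).
\]
In particular, $F=O((|\xi|+|t|)^g)$ on this region.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $g\ge2$. Let $\Gamma$ have first Betti number $h=|E|-|V|+1$. The positive integers $2g_v-2+d_v$ sum to $2g-2$, so $|V|\le2g-2$. Therefore
\begin{equation}\label{eq:edges}
 p(\gamma)\le|E|\le2g-3+h\le3g-3.
\end{equation}
We call $(\Gamma,\gamma)$ \emph{extremal} if $p(\gamma)=2g-3+h$. This happens exactly when $\gamma=1$ and each pair $(g_v,d_v)$ is $(0,3)$ or $(1,1)$. These are the graphs counted by $c_{g,h}$.

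By \eqref{eq:dual-sum}, \eqref{eq:edges} and Lemma~\ref{lem:vertex}, the function $F$ is entire. At $\xi=0$, only extremal terms with $h=g$ survive. For such a term, $X_{\Gamma,1}$ consists of $2g-2$ three-punctured lines, and $B_{\Gamma,1}=e^{(2g-2)(1-2t)w}$. Hence
\[
 F(\tau,t)=a_gt^{3g-2}e^{(2g-2)(1-2t)\tau}.
\]
The relation $e^{(1-t)\tau}=1/t$ gives (1).

For (2), write a term of \eqref{eq:dual-sum}, without its weight $1/|\Aut\Gamma|$, as
\[
 t^{|E|-v(\gamma)}\,\phi\,\xi^{-p(\gamma)},\qquad
 \phi=t^{v(\gamma)}B_{\Gamma,\gamma}\mathcal D_*^{q(\gamma)}.
\]
The functions $te^w$, $\xi$ and $\mathcal D_*$ are bounded within distance one of the stated region in the $w$-direction. By Lemma~\ref{lem:vertex}, so is $\phi$. Cauchy's estimate bounds $\partial_w\phi$ on the region itself. Before taking the even part, this term contributes
\[
 t^{|E|-v(\gamma)+1}\xi^{3g-3-p(\gamma)}
 \bigl(\xi\,\partial_w\phi-p(\gamma)\,\phi\,\partial_w\xi\bigr)
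\]
to $F$. The exponent of $t$ is at least $h$. For a non-extremal term, the exponent of $\xi$ is at least $g-h+1$, so the contribution lies in the error term. For an extremal term the exponents are $h$ and $g-h$. Moreover, $te^w=e^{tw}(1-(1-t)\xi)$, so both $\phi$ and $-\partial_w\xi$ equal $1+O(|\xi|+|t|^{1/3})$. Summing over the graphs proves (2).

For $g=1$, multiply \eqref{eq:dual-one} by $t\xi$. The result is entire and equals $t/2$ at $\xi=0$. On the region in (2), its three terms are
\[
 \frac t2+O(|t\xi|),\qquad O(|t\xi|),\qquad
 \xi\bigl(1+O(|\xi|+|t|^{1/3})\bigr).
\]
This proves both assertions with $a_0=1$ and $a_1=1/2$.
\end{proof}

\section{Non-real zeros}\label{sec:zeros}
We now evaluate \eqref{eq:lagrange} for small complex $t$. The estimate must reach close to the negative axis, where a second critical point becomes as important as the first. The constants $I_j$ enter through Hankel's formula, which after the substitution $z=\zeta^2/2$ reads
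\begin{equation}\label{eq:hankel}
 \frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{\zeta^2/2}\zeta^{-j}\,d\zeta=I_j.
\end{equation}

\subsection{Asymptotics near the origin}

\begin{proposition}\label{prop:complex}
Let $t=e^s$ with $s=-\ell+i\theta$, and define $N$ by \eqref{eq:scales} with the principal square root. Uniformly for $\frac13\log n\le\ell\le\log n$ and $0\le\theta\le\pi-\ell^{-2}$,
\[
 H_{g,n}(t)=\frac{(n-1)!\,N^{2g-3}}{t\,\rho^n}
 \Bigl(Q_g(tN)+O\bigl(n^{-1/10}(1+|tN|)^g\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:far}, we have
\[
 \rho=\ell-1-i\theta+O(n^{-1/4}),\qquad
 |N|\sim\sqrt{n/\ell},\qquad \arg N=O(1/\ell).
\]

\emph{The contour.} Put $\eta=1/|N|$ and $y=te^{(1-t)w}$. Let $\Omega$ be the region $|w|\le2\ell$, $|y|\le e^{-\eta}$. Its boundary consists of a circular arc and a chord, on which
\[
 w=\tau+\frac{-\eta+iv}{1-t},\qquad y=e^{-\eta+iv},\qquad v=O(\ell).
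\]
On $\Omega$, Proposition~\ref{prop:F}(2) applies and $|\xi|\ge c\eta$. Thus $\partial_w\mathcal L$ is holomorphic there and bounded by a power of $n$. Formula \eqref{eq:R} gives
\begin{equation}\label{eq:R-small}
 R=w-y+O(n^{-1/4})
\end{equation}
on $\Omega$. By Rouch\'e's theorem, $w=0$ is the only zero of $R$ in $\Omega$. We may therefore integrate over $\partial\Omega$ in \eqref{eq:lagrange}.

\emph{Away from the critical point.} On the arc, $|R|\ge\frac32|\rho|$. On the chord, put $\mu=v-\sin v$. Then \eqref{eq:R-small} gives $R=\ell-\cos v+i(\mu-\theta)+O(n^{-1/4})$, and hence
\begin{equation}\label{eq:gap}
 |R|^2-|\rho|^2\ge(2\ell-2)(1-\cos v)+\mu(\mu-2\theta)-O(\ell n^{-1/4}).
\end{equation}
We bound the sum of the first two terms on the right, for large $\ell$.
\begin{itemize}
\item If $|v|\le\pi$, then $\mu=O(v^2)$, and the sum is at least $2v^2$.
\item If $|v-2\pi|\le\pi$, then $\mu=2\pi+O((v-2\pi)^2)$, and the sum is at least $4\pi(\pi-\theta)\ge4\pi\ell^{-2}$.
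\item If $v\le-\pi$ or $v\ge3\pi$, then $\mu(\mu-2\theta)\ge\pi^2$.
\end{itemize}
So $|R|^2-|\rho|^2\ge n^{-1/5}$ for $|v|\ge n^{-1/10}$. Outside the segment $|v|\le n^{-1/10}$, we obtain $|\rho/R|^n\le\exp(-n^{3/4})$, and the integral is negligible.

\emph{Near the critical point.} On the remaining segment, put $\zeta=N(\tau-w)$. This maps the segment into a line that passes through $1+o(1)$ and makes an angle $o(1)$ with the vertical. On it, $|\zeta|\ge1/2$ and $\re\zeta^2\le C-|\zeta|^2/2$. By \eqref{eq:local},
\[
 \xi=\frac\zeta N\bigl(1+O(|\zeta/N|)\bigr),\qquad
 \Bigl(\frac\rho R\Bigr)^n=\exp\Bigl(\frac{\zeta^2}2\bigl(1+O(|\zeta/N|)\bigr)\Bigr),
\]
where $\zeta/N=O(n^{-1/10})$. Proposition~\ref{prop:F}(2) and $|t|^{1/3}\le n^{-1/9}$ now give
\begin{multline*}
 tN^{2-2g}\,\partial_w\mathcal L\cdot\Bigl(\frac\rho R\Bigr)^n
 =e^{\zeta^2/2}\sum_{h=0}^ga_h(tN)^h\zeta^{-(2g-2+h)}\\
 +O\bigl(n^{-1/10}(1+|tN|)^ge^{-|\zeta|^2/10}\bigr).
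\end{multline*}
We integrate, using $dw=-d\zeta/N$ and noting that $\zeta$ moves downward. For the main term, the segment can be extended to the whole line with negligible error, and the line can be moved to $\re\zeta=1$. Formula \eqref{eq:hankel} completes the proof.
\end{proof}

\subsection{Locating the zeros}

\begin{proof}[Proof of Theorem~\ref{main:zeros}]
Write $tN=e^{X(s)}$, where
\[
 X(s)=s+\tfrac12\bigl(\log n+t\tau-\log\rho\bigr).
\]
This function is holomorphic on the rectangle $\frac13\log n\le\ell\le\log n$, $|\theta|\le4$, and $X'=1+O(1/\log n)$ there by \eqref{eq:far}. At
\[
 s^*=\log|x_0|+i\theta_0+\frac12\log\frac{\log n}{2n},
\]
we have $\rho\sim\frac12\log n$, and so $X(s^*)=\log|x_0|+i\theta_0+o(1)$. Hence $X$ takes the value $\log|x_0|+i\theta_0$ at a point $s_n=-\ell_n+i\theta_n=s^*+o(1)$. Taking imaginary parts gives
\[
 \theta_n+\frac12\arctan\frac{\theta_n}{\ell_n-1}=\theta_0+O(n^{-1/4}).
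\]
Since $2\ell_n\sim\log n$, it follows that
\[
 \theta_n=\theta_0\left(1-\frac{1+o(1)}{\log n}\right).
\]

Consequently, even when $\theta_0=\pi$, the disc $|s-s_n|\le(\log n)^{-2}$ lies in the region $0<\theta<\pi-\ell^{-2}$ for large $n$. On its boundary, $|Q_g(e^{X(s)})|\ge c(\log n)^{-2m}$, which exceeds the error $O(n^{-1/10})$ in Proposition~\ref{prop:complex}. The prefactor in that proposition is holomorphic and nowhere zero. By Rouch\'e's theorem, $H_{g,n}(e^s)$ has exactly $m$ zeros in the disc. They have the stated modulus and argument, and lie in the open upper half-plane of $t$.

At least $g/2$ zeros of $Q_g$ lie in the closed upper half-plane, and distinct ones give disjoint discs. Since $H_{g,n}$ is real and palindromic, each zero $t$ just found is accompanied by $\bar t$, $1/t$ and $1/\bar t$. This gives at least $2g$ non-real zeros.
\end{proof}

\begin{example}[Genus one and two]
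We have $Q_1(x)=(2\pi)^{-1/2}+x/4$. Thus $H_{1,n}$ has a zero with
\[
 |t|\sim2\sqrt{\frac{\log n}{\pi n}},\qquad \pi-\arg t\sim\frac{\pi}{\log n}.
\]
In genus two, $(c_{2,0},c_{2,1},c_{2,2})=(\frac12,\frac12,\frac5{24})$, and
\[
 Q_2(x)=\frac1{2\sqrt{2\pi}}+\frac x4+\frac{5x^2}{24\sqrt{2\pi}}.
\]
The discriminant $\frac1{16}-\frac5{24\pi}$ is negative because $\pi<10/3$. The corresponding zeros of $H_{2,n}$ therefore keep a positive limiting angle with the real axis.
\end{example}

\section{Individual Betti numbers and ultra-log-concavity}\label{sec:ulc}
In low degrees, the logarithmic second difference of the Betti numbers is so large that rough bounds determine its sign. In the other degrees, we extract the coefficient of $t^k$ from \eqref{eq:lagrange} by a second integration. By \eqref{eq:majorant}, for $t>0$ and $0<r<\tau$,
\begin{equation}\label{eq:torus}
 b_{2k}=\frac{(n-1)!}{(2\pi)^2}\iint
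 \frac{w\,F(w,\tilde t)}{\xi(w,\tilde t)^{3g-2}R(w,\tilde t)^n\,\tilde t^{\,k+1}}\,d\alpha\,d\theta,
 \qquad w=re^{i\alpha},\quad\tilde t=te^{i\theta},
\end{equation}
where each angle runs over a period.

\subsection{Low degrees}

\begin{lemma}\label{lem:low}
Uniformly for $0\le k\le n^{1/4}+1$,
\[
 \log b_{2k}=n\log(k+1)+O\bigl((k+1)\log n\bigr).
\]
\end{lemma}

\begin{proof}
For the upper bound, put $\ell=n/(k+1)$, and take $t=e^{-\ell}$ and $r=\ell-1$ in \eqref{eq:torus}. By Proposition~\ref{prop:F}(2), \eqref{eq:R} and \eqref{eq:majorant}, we have $F=O(1)$, $|\xi|\ge c$ and $|R|\ge R(r,t)\ge\ell-2$. Stirling's formula gives
\[
 b_{2k}\le C\,n!\,e^n(\ell-2)^{-n}\le(k+1)^ne^{O(k+\log n)}.
\]

For the lower bound, attach a fixed pointed curve of genus $g$ at the last marking to obtain a map $\Mbar_{0,n+1}\to\Mbar_{g,n}$. Every boundary divisor of the source is the pullback of a boundary divisor of the target. These classes generate the cohomology ring of the source \cite{Keel}, so pullback is surjective. Moreover, $\Mbar_{0,n+1}$ has a birational morphism to the Losev--Manin space with $n-1$ light points, whose even Betti numbers are the Eulerian numbers $A(n-1,k)$ \cite{LM}. Their recurrence gives $A(m,k)\ge(k+1)A(m-1,k)$, and $A(k+1,k)=1$. Hence
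\[
 b_{2k}\ge b_{2k}(\Mbar_{0,n+1})\ge A(n-1,k)\ge(k+1)^{n-k-2}.\qedhere
\]
\end{proof}

\subsection{Estimates on the torus}
Now let $n^{1/4}\le k\le d_n/2$, and define $s$, $t$, $N$ and $\sigma$ as in Theorem~\ref{main:betti}. For large $n$, Lemma~\ref{lem:lambda} gives $s\le1$ and
\begin{equation}\label{eq:orders}
 \tau\asymp n/k,\qquad N^2\asymp k,\qquad \sigma^2\asymp n/\tau^2.
\end{equation}
We choose $r=\tau-1/N$ in \eqref{eq:torus}. By periodicity in $\theta$, we may integrate over
\[
 |\alpha|\le\pi,\qquad |\omega|\le\pi,\qquad\text{where }\omega=\theta+r\alpha.
\]
To prove uniform estimates, it suffices to treat an arbitrary sequence of pairs $(n,k)$ with $n\to\infty$. After passing to a subsequence, we assume that either $s$ has a finite limit, or $s\to-\infty$ and $\tau\to\infty$.

\begin{lemma}\label{lem:decay}
On the domain of integration,
\[
 |\rho/R(w,\tilde t)|^n\le C\exp\bigl(-c\min(n\alpha^2+k\omega^2,\,k)\bigr).
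\]
\end{lemma}

\begin{proof}
Let $\Delta=J(r,t)-\re J(w,\tilde t)\ge0$. Then
\[
 |R(w,\tilde t)|\ge r\bigl(1-J(r,t)+\Delta\bigr)\ge R(r,t)(1+\Delta),
\]
and $(\rho/R(r,t))^n$ is bounded by \eqref{eq:local}. In view of \eqref{eq:orders}, it remains to prove that
\begin{equation}\label{eq:Delta}
 \Delta\ge\frac c\tau\min(\tau\alpha^2+\omega^2,\,1).
\end{equation}
Each monomial of $J$ makes a nonnegative contribution to $\Delta$. Keeping those linear in $t$, we get
\[
 \Delta\ge\sum_{m\ge3}\frac{t\,r^{m-1}}{m!}\bigl(1-\cos(\theta+(m-1)\alpha)\bigr).
\]
If $s$ converges, the terms $m=3,4$ already give $\Delta\ge c(\alpha^2+\omega^2)$. Indeed, their sum vanishes only at the origin and has a nondegenerate minimum there.

Suppose that $\tau\to\infty$. Since $te^r\asymp1$, Stirling's formula gives $t\,r^{m-1}/m!\ge c\tau^{-3/2}$ for $|m-r|\le\sqrt r$. There are $M\asymp\sqrt\tau$ such integers $m$. Summing over them gives
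\[
 \Delta\ge\frac c\tau(1-\kappa\cos\omega'),\qquad
 \kappa=\frac{\sin(M\alpha/2)}{M\sin(\alpha/2)},\qquad
 \omega'=\omega+O(|\alpha|).
\]
We have $1-|\kappa|\ge c\min(M^2\alpha^2,1)$, which proves \eqref{eq:Delta} when $M|\alpha|\ge1$. Otherwise $\kappa\ge1/2$ and $|\omega'|\le\pi+o(1)$, so
\[
 1-\kappa\cos\omega'\ge c(M^2\alpha^2+\omega'^2)\ge c'(\tau\alpha^2+\omega^2).\qedhere
\]
\end{proof}

We introduce the coordinates
\[
 Z=N(r\alpha-\tau'\theta),\qquad Y=\sigma\theta,\qquad
 dZ\,dY=rN\sigma\,d\alpha\,d\theta.
\]
They satisfy
\begin{equation}\label{eq:norms}
 Z^2+Y^2\asymp n\alpha^2+k\omega^2.
\end{equation}
This is clear when $s$ converges. When $\tau\to\infty$, Lemma~\ref{lem:lambda} and \eqref{eq:orders} give
\[
 Z=N\omega+O(\tau^{-1/2}|Y|),\qquad
 Y=-\sigma r\alpha+O(\tau^{-1/2}N|\omega|),
\]
with $\sigma r\asymp\sqrt n$, and \eqref{eq:norms} follows again.

Put $A=e^{-(2g-2)t\tau}Q_g(tN)$. The positivity of the coefficients of $Q_g$ gives $A\asymp(1+tN)^g$. The normalized integrand is
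\[
 \Phi(Z,Y)=\frac{e^{i\alpha}F(w,\tilde t)}{A\,N^{2g-2}\,\xi(w,\tilde t)^{3g-2}}
 \Bigl(\frac{\rho}{R(w,\tilde t)}\Bigr)^ne^{-i(k+1)\theta},
\]
extended by zero outside the domain of integration. We compare it with
\[
 \Phi^0(Z,Y)=\frac{e^{(\zeta^2-Y^2)/2}}{Q_g(tN)}
 \sum_{h=0}^ga_h(tN)^h\zeta^{-(2g-2+h)},\qquad \zeta=1-iZ.
\]

\begin{proposition}\label{prop:L1}
As $n\to\infty$,
\[
 \iint_{\mathbb R^2}(1+Y^2)\,|\Phi-\Phi^0|\,dZ\,dY\longrightarrow0.
\]
\end{proposition}

\begin{proof}
\emph{Domination.} By \eqref{eq:majorant} and \eqref{eq:local}, we have $|\xi|\ge c/N$ on the torus. It follows that
\[
 |F\xi^{2-3g}|\le CN^{2g-2}(1+tN)^g.
\]
Here we use the boundedness of $F$ when $s$ converges, and Proposition~\ref{prop:F}(2) when $s\to-\infty$. Lemma~\ref{lem:decay} and \eqref{eq:norms} give
\[
 |\Phi|\le Ce^{-c(Z^2+Y^2)}+Ce^{-ck}.
\]
The domain has diameter $O(\sqrt n)$ and $k\ge n^{1/4}$, so the second term is negligible even with the weight $1+Y^2$. The function $\Phi^0$ has a uniform Gaussian bound. It therefore suffices to show that $\Phi-\Phi^0\to0$ at each fixed point $(Z,Y)$.

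\emph{The exponential factor.} By \eqref{eq:norms}, a fixed point eventually lies in the domain, and $\alpha=O(n^{-1/2})$ and $\theta=O(\tau n^{-1/2})$. Note that $\theta$ need not be small. However, $\tilde s=s+i\theta$ lies in the disc of Lemma~\ref{lem:lambda}(1). Since $n\lambda'(s)=k+1$, Taylor's formula gives
\[
 n\bigl(\lambda(\tilde s)-\lambda(s)\bigr)-i(k+1)\theta=-\frac{Y^2}2+O(n^{-1/2}).
\]
It also gives
\[
 w-\tau(\tilde s)=-\frac1N+i(r\alpha-\tau'\theta)+O(\tau/n)
 =-\frac{\zeta+o(1)}N.
\]
The value of $e^{t\tau}/\rho$ at $\tilde s$ is $1+o(1)$ times its value at $s$, by continuity or by \eqref{eq:far}. Applying \eqref{eq:local} at $\tilde s$, we conclude that
\[
 N\xi(w,\tilde t)\longrightarrow\zeta,\qquad
 \Bigl(\frac{\rho}{R(w,\tilde t)}\Bigr)^ne^{-i(k+1)\theta}
 \longrightarrow e^{(\zeta^2-Y^2)/2}.
\]

\emph{The amplitude.} It remains to check that
\[
 N^gF(w,\tilde t)=e^{-(2g-2)t\tau}\sum_{h=0}^ga_h(tN)^h\zeta^{g-h}
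 +o\bigl((1+tN)^g\bigr).
\]
If $s$ converges, then $tN\to\infty$ and $\theta\to0$, so this follows from continuity and Proposition~\ref{prop:F}(1). If $s\to-\infty$, then $t\tau\to0$, and it follows from Proposition~\ref{prop:F}(2), provided that $N|\tilde t-t|=o(1+tN)$. Now $N|\tilde t-t|\le tN|\theta|$. For $\tau\le n^{1/4}$ we have $\theta=o(1)$, while for $\tau>n^{1/4}$ the number $t$ is smaller than every power of $1/n$. The required bound holds in both cases.
\end{proof}

\subsection{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem~\ref{main:betti}]
Let $\varphi(Y)=(2\pi)^{-1/2}e^{-Y^2/2}$ and $f(Y)=(2\pi)^{-3/2}\int\Phi(Z,Y)\,dZ$. By \eqref{eq:hankel}, the same integral of $\Phi^0$ equals $\varphi$. Proposition~\ref{prop:L1} therefore gives
\begin{equation}\label{eq:f}
 \int_{\mathbb R}(1+Y^2)\,|f-\varphi|\,dY\longrightarrow0.
\end{equation}
Let $\mathcal M$ be the right side of \eqref{eq:betti}. We apply \eqref{eq:torus} to $k+j$ for $j=-1,0,1$, using the same torus each time. This gives
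\[
 b_{2k+2j}\,t^j=\mathcal M p_j,\qquad
 p_j=\int_{\mathbb R}f(Y)e^{-ijY/\sigma}\,dY.
\]
By \eqref{eq:f}, we have $p_0\to1$, which proves \eqref{eq:betti}.

The left side of \eqref{eq:ratio} equals $1-p_{-1}p_1/p_0^2$. Passing to a further subsequence, we may assume that $\sigma$ is bounded or tends to infinity. In the first case, \eqref{eq:f} gives $p_{\pm1}=e^{-1/(2\sigma^2)}+o(1)$. This proves \eqref{eq:ratio}, since its right side is then bounded away from zero. In the second case, put
\[
 \beta_1=\int f(Y)\sin(Y/\sigma)\,dY,\qquad
 \beta_2=\int f(Y)\bigl(1-\cos(Y/\sigma)\bigr)\,dY.
\]
By \eqref{eq:f}, we have $\sigma\beta_1\to0$ and $\sigma^2\beta_2\to1/2$. Since $p_{\pm1}=p_0-\beta_2\mp i\beta_1$,
\[
 p_0^2-p_{-1}p_1=2p_0\beta_2-\beta_2^2-\beta_1^2\sim\sigma^{-2}.
\]
This proves \eqref{eq:ratio} in the second case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:ulc}]
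By Poincar\'e duality, we may assume that $k\le d_n/2$. For $1\le k\le n^{1/4}$, Lemma~\ref{lem:low} gives
\[
 \log\frac{b_{2k}^2}{b_{2k-2}\,b_{2k+2}}
 \ge\frac n{(k+1)^2}-O(k\log n).
\]
The right side tends to infinity uniformly, whereas the binomial factor in the theorem is at most $4$.

For $k\ge n^{1/4}$, the desired inequality is equivalent to
\begin{equation}\label{eq:goal}
 1-\frac{b_{2k-2}\,b_{2k+2}}{b_{2k}^2}>\frac{d_n+1}{(k+1)(d_n-k+1)}.
\end{equation}
Suppose that it fails along a sequence with $n\to\infty$. As before, we may assume that $s$ converges or tends to $-\infty$. If $s$ converges, then by \eqref{eq:ratio} the two sides of \eqref{eq:goal} are asymptotic to $1/(n\lambda'')$ and $1/(n\lambda'(1-\lambda'))$, respectively. Lemma~\ref{lem:lambda}(2) shows that \eqref{eq:goal} eventually holds. If $s\to-\infty$, then \eqref{eq:ratio} and \eqref{eq:orders} bound the left side below by $c\min(1,\tau/k)$, while the right side is $O(1/k)$. Since both $k$ and $\tau$ tend to infinity, \eqref{eq:goal} again holds eventually. This contradiction proves the theorem.
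\end{proof}

\end{document}
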